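# Quenched invariance principles in domains for arbitrary i.i.d. conductances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Croydon and Kumagai proved that random walk on a supercritical percolation cluster in an orthant converges to reflecting Brownian motion. They also allowed i.i.d. conductances with finite mean whose positive values are bounded below. We remove both assumptions and replace the orthant by any uniform domain, or by a much rougher domain if the starting point is interior. In orthants we find a necessary and sufficient condition for convergence from all starting points. We also treat the constant speed walk in cones, and degenerate ergodic conductances.

## 1. Introduction and results

### 1.1 The model and known results

Let $d\ge2$. Each edge $e$ of $\mathbb Z^d$ carries a random conductance $\mu_e\in[0,\infty)$, and is *open* if $\mu_e>0$. We consider two hypotheses.

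- **(I)** The $\mu_e$ are i.i.d. and $\mathbb P(\mu_e>0)>p_c(\mathbb Z^d)$.
- **(E)** The $\mu_e$ are positive, stationary and ergodic, and $\mathbb E\mu_e^p+\mathbb E\mu_e^{-q}<\infty$ for some $p,q\in(1,\infty)$ with $1/p+1/q<2/d$.

Let $\mathcal C$ be the infinite open cluster of $\mathbb Z^d$, and let $\pi(v)=\sum_{e\ni v}\mu_e$. We write $|\cdot|$ for the supremum norm and $Q(x,r)=\{y:|y-x|\le r\}$.

The variable speed walk $Y$ on a subgraph of $\mathbb Z^d$ crosses each edge $e$ of that subgraph at rate $\mu_e$. Its quenched law is $P_x$, its exit time from $Q(x,r)$ is $\tau(x,r)$, and $X^n_t=n^{-1}Y_{n^2t}$. Convergence of processes means weak convergence in Skorokhod space under the quenched law. We use the following whole-space result.

**Theorem A** ([ABDH, Theorem 1.1], [ADS, Theorem 1.3]). *Assume (I) or (E). Almost surely on $\{0\in\mathcal C\}$, the rescaled walk on $\mathbb Z^d$ from $0$ converges to Brownian motion with a deterministic nondegenerate covariance $\Sigma$. Under (I), $\Sigma=\sigma^2I$.*

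The best results I know for nearest-neighbour walks with a boundary are those of Chen, Croydon and Kumagai [CCK]; see also the recent accounts [An, Bi2]. They prove convergence to reflecting Brownian motion from arbitrary starting points in $\mathbb Z_+^{d_1}\times\mathbb Z^{d-d_1}$ and in boxes, assuming (I) and
$$\mathbb P(0<\mu_e<c)=0\ \text{ for some }c>0,\qquad \mathbb E\mu_e<\infty. \tag{1}$$
For uniform domains they outline the uniformly elliptic case. Their Remark 3.18 leaves open conductances not bounded below, the general constant speed walk, and degenerate conductances in general domains. Biskup asks about wedges in [Bi1, Problem 1.9] and about Lipschitz domains in [Bi2, Problem 8.4].

### 1.2 Domains

A domain $D$ is *uniform* if any $x,y\in D$ are joined by a curve in $D$ of length at most $C|x-y|$ whose points $z$ satisfy $|z-x|\wedge|z-y|\le C\operatorname{dist}(z,D^c)$. Examples are bounded Lipschitz domains, orthants, wedges, the Koch snowflake and $\mathbb R^d$.

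The *depth* of a point is its distance from $(nD)^c$. The process $X^n$ will be the rescaled walk on a deterministic subgraph $G_n\subset\mathbb Z^d$, in one of two settings.

**(int)** $D$ is a domain, $\partial D$ is Lebesgue null, and restrictions of functions in $C_c^\infty(\mathbb R^d)$ are dense in $H^1(D)$. For each compact $K\subset D$, $G_n$ eventually contains all vertices and edges in $nK$. For each compact $K$ disjoint from $\overline D$, $G_n$ eventually misses $nK$. Put $D^*=D$.

**(bdy)** $D$ is uniform, and there is $a\ge1$ such that for all large $n$:

- **(R1)** every vertex of $G_n$ is within distance $a$ of $nD$, and every edge whose endpoints have depth at least $a$ belongs to $G_n$;
- **(R2)** the graph distance in $G_n$ between any two vertices $u,v$ is at most $a|u-v|$.

In this case put $D^*=\overline D$.

Setting (int) includes $G_n=nD\cap\mathbb Z^d$ for every bounded domain with continuous boundary. Setting (bdy) includes the following, as checked in Section 2:

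- $n\overline D\cap\mathbb Z^d$ for orthants, boxes, half-spaces of any direction and bounded $C^1$ domains;
- the infinite component of $\overline D\cap\mathbb Z^d$ for planar wedges and circular cones;
- for **every** uniform domain, the vertices and edges of the closed unit lattice cubes that meet $nD$.

Some condition like (R2) is needed for boundary starting points. If $D=\{x\in\mathbb R^3:x_1/2<x_2<2x_1\}$, then the third coordinate axis is a connected component of $\overline D\cap\mathbb Z^3$.

Let $\mathbf P_x$ be the law of reflecting Brownian motion with covariance $\Sigma$. This is the conservative diffusion on $\overline D$ with Dirichlet form $\frac12\int_D\nabla u\cdot\Sigma\nabla u$ on $H^1(D)$ [FOT]. It is defined for every $x\in D^*$, and $x\mapsto\mathbf P_x$ is weakly continuous on $D^*$. Inside $D$ this holds because the process is locally a Brownian motion. For uniform domains it follows from the continuity and Gaussian bounds of the heat kernel ([GS], [CCK, Section 2]).

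### 1.3 New results

Put $\ell_n=\lceil(\log n)^{2d+2}\rceil$.

**Theorem 1.** *Assume (int) or (bdy). Almost surely, the following hold simultaneously for all sequences $x_n\in G_n$ with $x_n/n\to x\in D^*$.*

*(a) Under (I), $X^n$ under $P_{x_n}$ converges to $\mathbf P_x$ if and only if*
$$n^{-2}\tau(x_n,\ell_n)\to0\quad\text{in }P_{x_n}\text{-probability}. \tag{2}$$
*In particular, it converges if for some $\varepsilon>0$ each $x_n$ is joined in $G_n$ to the outside of $Q(x_n,\ell_n)$ by a path with conductances at least $n^{-2+\varepsilon}$.*

*(b) Under (E), $X^n$ under $P_{x_n}$ always converges to $\mathbf P_x$.*

*In setting (int), the null set does not depend on $D$ or $(G_n)$.*

So under (I) the only obstruction to convergence is starting in a trap. Part (a) contains the orthant and box theorems of [CCK], and in general domains it is new already for Bernoulli percolation. Part (b) solves an almost sure, variable speed version of [Bi2, Problem 8.4].

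The next theorem answers [Bi1, Problem 1.9] for every supercritical i.i.d. law. The *constant speed* walk has the same jump chain as $Y$, with exponential holding times of mean one.

**Theorem 2.** *Assume (I) and (bdy), where $D$ is a cone with apex $0$ and $G_n=G$ for all $n$. Almost surely $G$ has a unique infinite open cluster $\mathcal C_G$, and for every starting vertex $x_0\in\mathcal C_G$:*

*(a) $X^n$ converges to reflecting Brownian motion from $0$ with covariance $\sigma^2I$.*

*(b) The diffusively rescaled constant speed walk and jump chain converge to reflecting Brownian motion from $0$ with covariance $(\sigma^2/\bar\pi)I$, where $\bar\pi=\mathbb E[\pi(0)\mid0\in\mathcal C]$. If $\bar\pi=\infty$, the limit is the constant path.*

Finally, we determine exactly which laws satisfy the conclusion of [CCK, Theorems 1.1 and 3.17].

**Theorem 3.** *Assume (I), and let $G=\mathbb Z_+^{d_1}\times\mathbb Z^{d-d_1}$ with $0\le d_1\le d$. Consider the statement: $X^n$ under $P_{x_n}$ converges to $\mathbf P_x$ whenever $x_n\in\mathcal C_G$ and $x_n/n\to x$. It holds almost surely if*
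$$\mathbb E\big[\pi(0)^{-d/2};\ \pi(0)>0\big]<\infty, \tag{3}$$
*and it fails almost surely otherwise.*

For example, suppose $\mathbb P(0<\mu_e\le t)\asymp t^\gamma$ near $0$. Then (3) means $\gamma>1/4$ if all edges are open, and $\gamma>d/2$ otherwise. The exponent $1/4$ is known from the whole-space local limit theorem [BKM].

**Method.** We first prove convergence when the initial law has a bounded density. This uses Tartar's oscillating test functions [Ta] and the Lyons–Zheng decomposition, which was applied to reflected walks in [BC]. We then show that a walk from a single vertex can be stopped quickly in such a law. This needs only a Green function estimate, and avoids heat kernel bounds, which can fail under (I).

The decomposition into a backbone and holes comes from [Ma, BP, ABDH]. The weighted Sobolev argument adapts ideas of [ADS, AD]. The test functions for the Green function are the classical ones of Stampacchia and of Boccardo and Gallouët.

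## 2. Preliminaries

Constants $c,C$ may change from line to line and never depend on $n$. By the ergodic theorem, every integrable stationary field $\Psi$ satisfies, almost surely,
$$n^{-d}\sum_v\Psi(v)\delta_{v/n}\to\mathbb E\Psi(0)\,dx\quad\text{vaguely}. \tag{4}$$

**Large conductances.** Under (I), choose $K$ with $\mathbb P(\mu_e>K)<1/(2d)$, and call $e$ *heavy* if $\mu_e>K$. By path counting, diameters of heavy clusters in $\mathbb Z^d$ have exponential tails. Let $\Phi(v)$ be the lexicographically first vertex of the heavy cluster of $v$. Under (E), let $\Phi(v)=v$. In both cases $|\Phi(v)-v|=O(\log(2+|v|))$ almost surely. Define the stationary field
$$W(v)=\sum_{v'\sim v}\mu_{vv'}|\Phi(v')-\Phi(v)|^2 .$$
Under (I), heavy edges contribute nothing to $W$, so $W$ has all moments. In that case we set $p=q=2d$. Then in both cases $\mathbb EW(0)^p<\infty$ and $1/p+1/q<2/d$.

Under (I), the walk on a subgraph cannot explode, because heavy clusters are finite and the other edges are crossed at bounded rate. Under (E), to avoid discussing explosion, one may stop $X^n$ when $Y$ leaves $Q(0,n^2)$. Our results show that this has no effect in the limit.

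**Uniform domains.** The definition gives $A\ge1$ such that for $0<s\le n/A$:

- **(U1)** every point of $n\overline D$ is within distance $As$ of a point of depth at least $s$;
- **(U2)** any $y,y'$ of depth at least $s$ are joined by a curve of length at most $A|y-y'|$ and depth at least $s/A$.

By (U1), $\partial D$ is null. By [Jo], $D$ is a $W^{1,s}$-extension domain for all $s\ge1$. Thus (bdy) implies the hypotheses of (int).

Given (R1), property (U2) shows that (R2) holds, with a larger $a$, once every vertex is within bounded graph distance of a vertex of depth at least $A(a+2)$. This covers the first two families of examples in Section 1.2. For the third, a curve of length $l$ meets at most $C(1+l)$ closed unit cubes, and their edges form a connected graph.

## 3. Spread-out initial laws

Call probability measures $\nu_n$ on $G_n\cap\mathcal C$ *spread out* if, for some $M$, they are supported in $Q(0,Mn)$ and give each vertex mass at most $Mn^{-d}$.

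**Proposition 4.** *Assume (I) or (E). Almost surely, the following holds for all $D,(G_n)$ satisfying (int) and all spread-out $(\nu_n)$. Along any subsequence on which the law of $X^n_0$ under $P_{\nu_n}$ converges to some $\nu$, the process $X^n$ converges to $\mathbf P_\nu$.*

We may replace $G_n$ by the finite graph $G_n\cap Q(0,n^2)$. Indeed, the conclusion for this graph implies that the two rescaled walks agree on bounded time intervals with probability tending to one.

In this section a vertex $v$ is identified with $v/n$ when we evaluate functions on $\mathbb R^d$. Give each vertex mass $c_n=n^{-d}/\mathbb P(0\in\mathcal C)$. This defines measures $\tilde m_n$ on $\mathcal C$ and $m_n$ on $G_n\cap\mathcal C$. By (4), they converge vaguely to $dx$ and $1_D\,dx$. Define
$$\gamma_n(u,w)=c_nn^2\sum_{e\subset G_n\cap\mathcal C}\mu_e\,\nabla_eu\,\nabla_ew\ \delta_{\operatorname{midpoint}(e)/n}.$$
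Its total mass $\mathcal E_n(u,w)$ is the Dirichlet form of $X^n$, and $\mathcal E_n(u)=\mathcal E_n(u,u)$ is the *energy* of $u$. Let $R_n^\lambda$ be the resolvent. Tildes denote the same objects on $\mathcal C$. Put $\mathcal L=\frac12\operatorname{div}\Sigma\nabla$.

For $\phi\in C_c^\infty(\mathbb R^d)$ let $\hat\phi_n(v)=\phi(\Phi(v)/n)$. Then $\hat\phi_n\to\phi$ uniformly, its support is within $o(1)$ of that of $\phi$, and
$$n^2\sum_{e\ni v}\mu_e(\nabla_e\hat\phi_n)^2\le CW(v)1_{\{|v|\le Cn\}}. \tag{5}$$

**Lemma 5.** *For $\phi\in C_c^\infty(\mathbb R^d)$ there are functions $\phi_n$ on $\mathcal C$ of bounded energy, converging uniformly to $\phi$ and supported within $o(1)$ of its support, such that*
$$\tilde{\mathcal E}_n(v_n,\phi_n)=-\int v_n\,\mathcal L\phi\,d\tilde m_n+o(1) \tag{6}$$
*for all finitely supported $v_n$ with bounded energies and $L^2$ norms.*

*Proof.* Let $\zeta$ be an independent exponential time of mean one. For $v\in\mathcal C$, let $\Delta_n(v)$ be the bounded-Lipschitz distance between the law of $X^n_\zeta-X_0^n$ under $\tilde P_v$ and its Brownian limit. Set $\Delta_n=0$ off $\mathcal C$. By Theorem A, $\Delta_n(0)\to0$ almost surely.

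Apply (4) to $\sup_{k\ge N}\Delta_k$ and let $N\to\infty$. For every compactly supported Lipschitz $f$, we get $\tilde R^1_nf-(1-\mathcal L)^{-1}f\to0$ locally in $L^1(\tilde m_n)$. For $f\ge0$, the limit has integral $\int f$, while $\int\tilde R_n^1f\,d\tilde m_n\le\int f\,d\tilde m_n$. So no mass escapes, and the convergence is global. By linearity and boundedness, it holds in $L^2$ for signed $f$.

Take $f=\phi-\mathcal L\phi$ and $w_n=\tilde R^1_nf$. Then
$$\|w_n-\phi\|_2\to0,\qquad \tilde{\mathcal E}_n(w_n,v)=\langle\phi-w_n-\mathcal L\phi,\,v\rangle \tag{7}$$
for $v$ in the form domain. It remains to modify $w_n$ by a function of vanishing energy.

Choose $\varepsilon_n\to0$ with $\tilde m_n(|w_n-\hat\phi_n|>\varepsilon_n)\to0$. Let $S_n(t)=\operatorname{sgn}(t)(|t|-\varepsilon_n)_+$ and $z_n=S_n(w_n-\hat\phi_n)$, so that $\|z_n\|_2\to0$. By (5), (4) for $W^p$, and Hölder's inequality, the energy of $\hat\phi_n$ on edges meeting $\{z_n\ne0\}$ tends to zero. Since $S_n$ is nondecreasing and 1-Lipschitz,
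$$\tilde{\mathcal E}_n(z_n)\le\tilde{\mathcal E}_n(w_n-\hat\phi_n,z_n)\le C\|z_n\|_2+o(1)\,\tilde{\mathcal E}_n(z_n)^{1/2}.$$
Hence $\tilde{\mathcal E}_n(z_n)\to0$.

Set $\phi_n=S_n(w_n-z_n)$. It is within $2\varepsilon_n$ of $\hat\phi_n$, vanishes wherever $\hat\phi_n$ does, and has energy at most $\tilde{\mathcal E}_n(w_n)+o(1)$. By (7),
$$\tilde{\mathcal E}_n(\phi_n-w_n)=\tilde{\mathcal E}_n(\phi_n)-\tilde{\mathcal E}_n(w_n)-2\tilde{\mathcal E}_n(w_n,\phi_n-w_n)\le o(1).$$
Now (6) follows from (7). ∎

*Proof of Proposition 4.*

**Step 1: energy measures.** Let $\chi\in C_c^\infty(\mathbb R^d)$, and let $u_n,v_n$ be uniformly bounded with bounded energies. The discrete product rule and the uniform convergence of $\chi_n$ give
$$2\int\chi\,d\gamma_n(u_n,v_n)=\mathcal E_n(\chi_nu_n,v_n)+\mathcal E_n(\chi_nv_n,u_n)-\mathcal E_n(u_nv_n,\chi_n)+o(1). \tag{8}$$
The same holds with tildes. Taking $u_n=v_n=\phi_n$ and using (6), we obtain
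$$\tilde\gamma_n(\phi_n,\phi_n)\to\tfrac12\nabla\phi\cdot\Sigma\nabla\phi\,dx\quad\text{weakly}. \tag{9}$$

**Step 2: resolvents.** Let $f\in C_c(\mathbb R^d)$, $\lambda>0$ and $u_n=R_n^\lambda f$. These functions are bounded in supremum norm, $L^2$ norm and energy. Pass to a subsequence on which $u_nm_n\to u1_D\,dx$ vaguely, with $u\in L^2(D)$.

Apply (8) with $\chi\in C_c^\infty(D)$ and $v_n=\phi_n$. In the first and third terms we may multiply $u_n$ by $\hat\xi_n$, where $\xi\in C_c^\infty(D)$ equals one near the support of $\chi$. These terms are then whole-space forms, and (6) applies. By the resolvent equation, the second term is
$$\langle\chi_n\phi_n,f-\lambda u_n\rangle=\mathcal E_n((\chi\phi)_n,u_n)+o(1),$$
and (6) applies in the same way. Therefore
$$\int\chi\,d\gamma_n(u_n,\phi_n)\to-\tfrac12\int_Du\,\big(\chi\mathcal L\phi+\mathcal L(\chi\phi)-\phi\mathcal L\chi\big)=-\tfrac12\int_Du\operatorname{div}(\chi\Sigma\nabla\phi). \tag{10}$$
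Choose $\phi$ with $\Sigma\nabla\phi$ equal to the $i$th basis vector on the support of $\chi$. Cauchy–Schwarz and (9) give $|\int_Du\,\partial_i\chi|\le C\|\chi\|_2$, with $C$ independent of $\chi$. Hence $u\in H^1(D)$.

For general $\phi$, Cauchy–Schwarz, (9) and (int) give
$$\limsup_n\Big|\int(1-\chi)\,d\gamma_n(u_n,\phi_n)\Big|^2\le C\int_{\overline D}(1-\chi)^2|\nabla\phi|^2.$$
The right side tends to zero as $\chi\uparrow1_D$, because $\partial D$ is null. With (10) and the resolvent equation, this yields
$$\tfrac12\int_D\nabla u\cdot\Sigma\nabla\phi+\lambda\int_Du\phi=\int_Df\phi .$$
By density this holds for all $\phi\in H^1(D)$. So $u=R^\lambda f$, the resolvent of reflecting Brownian motion, whatever the subsequence.

**Step 3: finite-dimensional laws.** By Step 2, the Stieltjes transforms of the spectral measures of $f$ converge. Hence the semigroups satisfy $\langle P_t^nf,g\rangle\to\langle P_tf,g\rangle$ for $f,g\in C_c(\mathbb R^d)$. Using time $2t$, we also get $\|P^n_tf\|_2\to\|P_tf\|_2$.

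Say that $f_n\to f\in L^2(D)$ *strongly* if $\|f_n-g\|_{L^2(m_n)}\to\|f-g\|_{L^2(D)}$ for all $g\in C_c(\mathbb R^d)$. By contractivity and density, the semigroups preserve strong convergence. So does multiplication by a bounded continuous function. The densities $d\nu_n/dm_n$ are bounded in $L^2$, so the Markov property gives convergence of the finite-dimensional laws.

**Step 4: tightness.** Run the chain under its reversible measure $m_n$. Let $M$ be the martingale part of $\hat\phi_n(X^n)$ on $[0,h]$, and let $M'$ be that of its time reversal. Outside jump times,
$$\hat\phi_n(X^n_t)-\hat\phi_n(X^n_0)=\tfrac12(M_t+M'_{h-t}-M'_h).$$
The jumps of $M$ are uniformly $o(1)$, and (5) bounds the density of $\langle M\rangle$. The Burkholder–Rosenthal inequality, Jensen's inequality and stationarity give
$$E_{m_n}\sup_{t\le h}|M_t|^{2p}\le CE_{m_n}\Big[\langle M\rangle_h^p+\sum_{t\le h}|\Delta M_t|^{2p}\Big]\le Ch^p+o(1).$$
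The same holds for $M'$. Since $\nu_n\le Cm_n$, a union bound over intervals of length $h$ gives
$$\limsup_nP_{\nu_n}\Big(\sup_{s,t\le t_0,\ |s-t|\le h}|\phi(X_s^n)-\phi(X^n_t)|>\varepsilon\Big)\le C_{\phi,t_0,\varepsilon}\,h^{p-1}.$$
First take $\phi=1$ on $Q(0,R)$ and $\phi=0$ off $Q(0,R+1)$. Together with Step 3 at the times $jh$, this shows that $X^n$ stays in $Q(0,R+1)$ until time $t_0$ with high probability when $R$ is large. Then take $\phi$ equal to a coordinate function on $Q(0,R+1)$. Tightness follows. ∎

## 4. Percolation up to the boundary

In this section assume (I) and (bdy). For a threshold $\kappa>0$, call an edge *strong* if $\mu_e\ge\kappa$, and *weak* if $0<\mu_e<\kappa$. Open and strong paths and clusters are taken in $G_n$. A vertex is *$m$-large* if its strong cluster has at least $m$ vertices.

Given constants $\Lambda\ge1$ and $\Lambda_1\ge2\Lambda+1$, call $z\in G_n$ *$m$-regular* if:

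- **(a)** $Q(z,\Lambda m)$ contains an $m$-large vertex;
- **(b)** any two $m$-large vertices of $Q(z,2\Lambda m)$ are joined by a strong path in $Q(z,\Lambda_1m)$;
- **(c)** every open-connected set of $m$ vertices containing $z$ contains an $m$-large vertex;
- **(d)** the heavy clusters of $z$ and its neighbours in $\mathbb Z^d$ have diameter at most $m$.

This event depends only on the edges in $Q(z,\Lambda_1m)$. Put $\delta=1/(d+1)$.

**Proposition 6.** *One can choose $\kappa,\Lambda,\Lambda_1$ so that for all large $n$, all $z\in G_n$ and all $m\le cn$,*
$$\mathbb P(z\text{ is not }m\text{-regular})\le Ce^{-cm^\delta}.$$

*Proof.* We may assume that $m$ exceeds any fixed constant. Property (d) fails with exponentially small probability.

**Step 1: seeds.** Fix $\kappa_0>0$ with $\mathbb P(\mu_e\ge\kappa_0)>p_c$; we will take $\kappa\le\kappa_0$. Delete each edge of $\{e:\mu_e\ge\kappa_0\}$ independently with a small positive probability, leaving a supercritical percolation $\eta$. Given $\eta$, the conductances are independent, and
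$$\mathbb P(e\text{ strong}\mid\eta)\ge\varepsilon_0,\qquad\mathbb P(e\text{ weak}\mid\eta)\le\varepsilon_1. \tag{11}$$
Here $\varepsilon_0>0$ does not depend on $\kappa$, while $\varepsilon_1\to0$ as $\kappa\to0$.

Call $(y,r)$ *good* if $Q(y,r)$ contains an $\eta$-path of diameter at least $r$, and any two $\eta$-paths of diameter at least $r$ in $Q(y,2r)$ are $\eta$-connected in $Q(y,4r)$. The standard crossing and uniqueness estimates on $\mathbb Z^d$ [PP, Pi] say that this fails with probability at most $Ce^{-cr}$.

For $v\in G_n$ and $a\le r\le cn$, use (U1) to choose a lattice point $y(v,r)$ of depth at least $7Ar$ within distance $Cr$ of $v$. Suppose $|v-v'|\le r$ and $r'\in\{r,2r\}$. By (U2), $y(v,r)$ and $y(v',r')$ are joined by a chain of lattice points of depth at least $6r$, with consecutive points at distance one. The chain lies in $Q(v,A_1r)$ for a constant $A_1$. By (R1), $G_n$ contains the whole box $Q(y,4r)$ around each of its points.

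Call $v\in\mathbb Z^d$ *$r$-good* if $(y,r)$ is good for all lattice points $y\in Q(v,A_1r)$. For $r$-good $v\in G_n$, choose a *seed* $S(v,r)$: an $\eta$-path of diameter at least $r$ in $Q(y(v,r),r)$. Following the chain gives:

> **(L)** If $v$ is $r$-good, $v'$ is $r'$-good, $|v-v'|\le r$ and $r'\in\{r,2r\}$, then $S(v,r)$ and $S(v',r')$ are $\eta$-connected in $G_n\cap Q(v,(A_1+4)r)$.

A *scale* is a number $2^jL$ with $j\ge0$, where $L\ge\max(4,a)$ is a large constant. A vertex is *perfect* if it is $r$-good at every scale $r$.

**Step 2: connected sets contain many perfect vertices.** Let $\mathcal A$ be the event that every connected set of $m$ vertices of $\mathbb Z^d$ containing $z$ has at least $m/2$ perfect vertices. We claim that $\mathbb P(\mathcal A^c)\le Ce^{-cm^\delta}$ if $L$ is large.

Suppose some set violates $\mathcal A$. The reciprocals of the scales sum to at most $1/2$, so for some scale $r$ more than $m/r$ of its vertices are not $r$-good. Among them we can select $k=\lceil cm/r^{d+1}\rceil\le m$ vertices at mutual distances greater than $2(A_1+4)r$. Order them along a depth-first traversal of a spanning tree. With $v_0=z$, this gives $\sum_{i=1}^k|v_i-v_{i-1}|\le2m$. The number of such sequences is at most
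$$e^{2k}\Big(\sum_{v\in\mathbb Z^d}e^{-k|v|/m}\Big)^k\le(Cm/k)^{dk}\le(Cr^{d+1})^{dk}.$$
For a given sequence the $k$ failures are independent, and each has probability at most $Ce^{-cr}$. For large $L$, scale $r$ therefore contributes at most $e^{-crk}$. Since $rk\ge\max(r,cm/r^d)\ge c(r+m^\delta)$, summing over scales proves the claim. Fix such an $L$.

**Step 3: exploration.** Condition on $\eta\in\mathcal A$. By (R2), each perfect $v\in G_n$ is joined to $S(v,L)$ by a self-avoiding path $\Gamma_v$ of $G_n$ with between $1$ and $L_1$ edges, where $L_1$ is a constant. These paths need not be open. Choose them, and the seeds, as functions of $\eta$. Call a vertex *anchored* if it lies on some $\Gamma_v$ all of whose edges are strong.

For each $J\subset\{1,\dots,2dm\}$ define an exploration. Initially only $z$ is discovered. At step $i$, examine the first unexamined edge of $G_n$, in a fixed order, that joins a discovered vertex to an undiscovered one. Discover that vertex if the edge is strong or if $i\in J$. Stop when $m$ vertices are discovered or no edge is available. There are at most $2dm$ steps.

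Let $E_J$ be the event that $m$ vertices are discovered, none of them is anchored, and every step $i\in J$ takes place and examines a weak edge. By (11),
$$\mathbb P(E_J\mid\eta)\le\varepsilon_1^{|J|}.$$

For a second bound, add tests that do not influence the exploration. Whenever a vertex is discovered, do the following as long as possible: choose a path $\Gamma_v$ through it that has no examined or tested edge, and test whether all its edges are strong. Given the past, each test succeeds with probability at least $\varepsilon_0^{L_1}$. On $E_J$ all tests fail.

When the first vertex of a path $\Gamma_v$ is discovered, no edge of $\Gamma_v$ has been examined. So immediately afterwards $\Gamma_v$ shares an edge with a tested path, possibly itself. On $E_J$ this applies to at least $m/2$ perfect vertices $v$. Each tested path accounts for at most $(4L_1+1)^d$ of them, so there are at least $cm$ tests. Hence
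$$\mathbb P(E_J\mid\eta)\le e^{-c_1m},$$
where $c_1>0$ does not depend on $\kappa$. Taking the geometric mean of the two bounds gives
$$\sum_J\mathbb P(E_J\mid\eta)\le e^{-c_1m/2}(1+\sqrt{\varepsilon_1})^{2dm}\le e^{-c_1m/4},$$
once $\kappa$ is small. Fix such a $\kappa$.

**Step 4: conclusion.** Put $\Lambda=2(A_1+1)$. Let $r$ and $r'$ be the smallest scales that are at least $m$ and $(2\Lambda+2)m$, respectively. Outside an event of probability $Ce^{-cm^\delta}$, the vertex $z$ is $r$-good and $r'$-good, and no $E_J$ occurs for any starting vertex in $G_n\cap Q(z,2\Lambda m)$. Assume this.

The seed $S(z,r)$ gives (a). By (L), a vertex anchored through $\Gamma_v$ is joined to $S(v,r')$ by a strong path in $Q(v,Cm)$. In particular, anchored vertices are $m$-large.

For (b), let $u\in Q(z,2\Lambda m)$ be $m$-large. The exploration from $u$ with $J=\emptyset$ discovers $m$ vertices, so one of them is anchored, say through $\Gamma_v$. Since $|v-z|\le r'$, (L) joins $S(v,r')$ to $S(z,r')$. Thus every such $u$ is joined to $S(z,r')$ by a strong path in $Q(z,\Lambda_1m)$, for a suitable $\Lambda_1$.

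Suppose a set violates (c), and let $U$ be the union of the strong clusters of its vertices. Then $U$ is open-connected, has at least $m$ vertices, and has no anchored vertex. Explore from $z$, putting a step in $J$ exactly when its edge is weak and leads into $U$. This exploration stays in $U$ and discovers $m$ vertices. So $E_J$ occurs, a contradiction. ∎

The *backbone* $\mathcal B=\mathcal B_n$ is the set of $\ell_n$-large vertices. The *hole* $\mathcal H(z)$ is the set of vertices reachable from $z$ by open paths avoiding $\mathcal B$; it is empty if $z\in\mathcal B$. Let $\rho(z)\le\ell_n+1$ be the least $m\ge1$ such that $z$ is $m'$-regular for every integer $m'\in[m,\ell_n]$.

Suppose $\rho(z)\le m\le\ell_n$. Then all $m$-large vertices of $Q(z,2\Lambda m)$ lie in $\mathcal B$. This follows by downward induction on $m$, because (b) joins them to the $(m+1)$-large vertex supplied by (a) at level $m+1$. Consequently, if $\rho(z)\le\ell_n$:

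- **(G1)** $\mathcal B$ meets $Q(z,\Lambda\rho(z))$, and any two vertices of $\mathcal B\cap Q(z,2\Lambda\rho(z))$ are joined by a strong path in $Q(z,\Lambda_1\rho(z))$;
- **(G2)** $\#\mathcal H(z)<\rho(z)$ and $W(z)\le C\rho(z)^2$.

**Lemma 7.** *Almost surely, for every $R,k\ge1$ and all large $n$, the following hold for all $x\in G_n\cap Q(0,Rn)$. We have $\rho(x)\le\ell_n$. If $x\in\mathcal B$, then $x\in\mathcal C$. Finally, with a deterministic $C_k$,*
$$\sum_{z\in G_n\cap Q(x,3r)}\rho(z)^k\le C_kr^d\qquad(n^{1/4}\le r\le n). \tag{12}$$

*Proof.* For a given $x$, the first claim fails with probability at most $Ce^{-c(\log n)^2}$ by Proposition 6. So does the second, because the radius of a finite supercritical cluster has an exponential tail [Gr, Section 8.4].

The variables $\rho(z)^k$ have bounded means, are at most $(2\ell_n)^k$, and have dependence range at most $C\ell_n$. Split them into $O(\ell_n^d)$ residue classes of independent variables and apply Hoeffding's inequality to each class. For given $x$ and integer $r$, (12) then fails with probability at most $Ce^{-n^c}$. Union bounds and Borel–Cantelli finish the proof. ∎

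## 5. Spreading out from one vertex

Assume (bdy). Under (I), put $r_n=n^{1/4}$.

Under (E), put $\mathcal B=G_n$. By (4) and a diagonal argument, there is almost surely a sequence $r_n\to\infty$ with $r_n=o(n)$ and the following property. For each $R$ and all large $n$, the sums of $W^p$ and of $\mu_e^{-q}$ over $Q(x,3r)$ are at most $Cr^d$ whenever $|x|\le Rn$ and $r_n\le r\le n$.

In both cases, call $(x,r)$ *admissible* if $x\in\mathcal B\cap Q(0,Rn)$ and $r_n\le r\le r_0n$, where $r_0$ is a small constant. The statements of this section hold almost surely, for each $R$, all large $n$ and all admissible pairs. Their constants are deterministic and do not depend on $R$.

For functions on the vertices or edges of $G_n$, write
$$\|f\|_t=\Big(r^{-d}\sum_{G_n\cap Q(x,3r)}|f|^t\Big)^{1/t},\qquad\mathcal D(u,w)=\sum_{e\subset G_n}\mu_e\nabla_eu\,\nabla_ew .$$
Put $s=2q/(q+1)$ and $s^*=ds/(d-s)$. Then $2/s^*+1/p<1$. So we can fix $\beta\in(1,s^*/2)$ and $\alpha>0$ with
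$$(1+\alpha)/\beta+1/p<1. \tag{13}$$

Let $u\ge0$ be supported in $Q(x,r)$. Under (E), put $u^*=u$. Under (I), put
$$u^*(z)=\max\{u(b):b\in\mathcal B\cap Q(z,\Lambda\rho(z))\}$$
on $G_n\cap Q(x,3r)$, and $u^*=0$ elsewhere. In both cases $u^*$ vanishes off $Q(x,2r)$.

**Lemma 8.** $\|u^*\|_{s^*}^2\le Cr^{2-d}\,\mathcal D(u,u)$.

*Proof.* We first show that every $f\ge0$ on $G_n$ supported in $Q(x,2r)$ satisfies
$$\|f\|_{s^*}\le Cr\|\nabla f\|_s. \tag{14}$$
By (U1) and (R1), every point of $nD$ is within a constant distance $a'\ge a$ of $G_n$. Let $k(y)=(a'+2-|y|)_+$, and define on $nD$
$$\bar f(y)=\sum_{v\in G_n}k(y-v)f(v)\Big/\sum_{v\in G_n}k(y-v).$$
We have $\bar f\ge cf(v)$ on $nD\cap Q(v,a'+1)$, which has volume at least $c$ by (U1). By (R2), $|\nabla\bar f(y)|\le C\sum_{e\subset G_n\cap Q(y,C)}|\nabla_ef|$. The extension property gives the Sobolev inequality
$$\|\bar f\|_{L^{s^*}(nD)}\le C\|\nabla\bar f\|_{L^s(nD)}+Cn^{-1}\|\bar f\|_{L^s(nD)}.$$
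By Hölder's inequality the last term is at most $Cr_0\|\bar f\|_{L^{s^*}(nD)}$, and it can be absorbed if $r_0$ is small. This proves (14).

It remains to show that $\|\nabla u^*\|_s^2\le Cr^{-d}\mathcal D(u,u)$. Under (E) this is Hölder's inequality, since $1/s=1/2+1/(2q)$ and $\|\mu^{-1}\|_q\le C$.

Under (I), let $\mathcal D_z$ be the part of $\mathcal D(u,u)$ coming from edges in $Q(z,\Lambda_1\rho(z))$. If $zz'$ is an edge with $\rho(z)\ge\rho(z')$, then (G1) and Cauchy–Schwarz give
$$|u^*(z)-u^*(z')|^2\le C\rho(z)^d\,\mathcal D_z=C\rho(z)^{2d+1}\cdot\rho(z)^{-d-1}\mathcal D_z .$$
An edge $e$ contributes to $\mathcal D_z$ only if $\rho(z)\ge c(1+\operatorname{dist}(z,e))$. Hence $\sum_z\rho(z)^{-d-1}\mathcal D_z\le C\mathcal D(u,u)$. Hölder's inequality and (12) complete the proof. ∎

Let $I(t)=\int_0^t1_{\mathcal B}(Y_u)\,du$ and $\tau=\tau(x,r)$. Let $g(y)$ be the expected time spent at $y$ before $\tau$, starting from $x$. By Lemma 8 the open cluster of $x$ is not contained in $Q(x,r)$, since its indicator has zero energy. So $g$ is finite, and $\mathcal D(g,u)=u(x)$ for all $u$ supported in $Q(x,r)$. Put $\hat g=r^{d-2}g$.

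**Lemma 9.** *We have*
$$\|\hat g\|_\beta\le C,\qquad E_x\tau\le Cr^2,\qquad\sup_yE_yI(\tau)\le Cr^2,\qquad E_xI(\tau)\ge cr^2.$$

*Proof.* For $t>0$ we have $\mathcal D(g\wedge t,g\wedge t)\le\mathcal D(g,g\wedge t)\le t$. Lemma 8 gives
$$r^{-d}\#\{g^*\ge t\}\le(Cr^{2-d}/t)^{s^*/2}.$$
Also $g\le g^*$. This is clear on $\mathcal B$. On a hole in the cluster of $x$, it follows from (G2) and the maximum principle, because $g$ is subharmonic away from $x\in\mathcal B$. Since $\beta<s^*/2$, the first bound follows, and so does $E_x\tau=\sum g\le Cr^2$.

For the third bound, wait until the walk hits some $b\in\mathcal B\cap Q(x,r)$, and apply the second bound to $(b,2r)$. We halve $r_0$ to allow this.

For the lower bound, let $\psi(y)=(1-2|\Phi(y)-\Phi(x)|/r)_+$. For large $n$ it is supported in $Q(x,r)$, so $\mathcal D(g,\psi)=1$. Moreover $\sum_{e\ni y}\mu_e(\nabla_e\psi)^2\le4r^{-2}W(y)$.

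Let $h_e$ be the larger of the two values of $g+t$ on the edge $e$. Testing $g$ against $t^{-\alpha}-(g+t)^{-\alpha}$ gives
$$\alpha\sum_e\mu_e(\nabla_eg)^2h_e^{-1-\alpha}\le t^{-\alpha}.$$
Take $t=t_0r^{2-d}$. By Cauchy–Schwarz,
$$1=\mathcal D(g,\psi)^2\le\alpha^{-1}t^{-\alpha}\sum_e\mu_eh_e^{1+\alpha}(\nabla_e\psi)^2\le Ct_0^{-\alpha}\,\big\|W(\hat g+t_0)^{1+\alpha}\big\|_1 .$$
The set $\{\hat g\le t_0\}$ contributes at most $Ct_0$ to the right side. Fix $t_0$ so that this is at most $1/2$. On the complementary set use Hölder's inequality, with (13), $\|W\|_p\le C$ and $\|\hat g\|_\beta\le C$. This yields $\#\{\hat g>t_0\}\ge cr^d$.

Under (I), (12) shows that at least half of these vertices have $\rho\le C$. Since $g\le g^*$, each of those is within bounded distance of a backbone vertex with $\hat g>t_0$. In both cases, therefore, $E_xI(\tau)=\sum_{\mathcal B}g\ge cr^2$. ∎

**Lemma 10 (spreading).** *For each $\varepsilon>0$ there is $M$ with the following property. If $(x,r)$ is admissible and $r\ge Mr_n$, there are a randomized stopping time $T\le\tau(x,r)$ and an event $\mathsf A\in\mathcal F_T$ such that*
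$$P_x(\mathsf A)\ge1-\varepsilon,\qquad P_x(\mathsf A,\ Y_T=y)\le Mr^{-d}\,1_{\mathcal B\cap Q(x,r)}(y).$$

*Proof.* The Markov property and Lemma 9 give $E_xI(\tau)^2\le2(\sup_yE_yI(\tau))^2\le Cr^4$. By the Paley–Zygmund inequality, $P_x(I(\tau)\ge c_2r^2)\ge c_2$ for a constant $c_2>0$ and every admissible pair.

Choose $k$ with $(1-c_2)^k\le\varepsilon/2$, and put $r'=r/(2k)$. A *round* runs the walk from a backbone vertex $b$ until it leaves $Q(b,r')$, and then until it is in $\mathcal B$. By (G2), a round stays within distance $2r'$ of $b$. So the first $k$ rounds take place before $\tau$. With $t_1=c_2r'^2$, we obtain $P_x(I(\tau)<t_1)\le\varepsilon/2$.

Let $U$ be uniform on $[0,t_1]$ and independent of the walk. Put $T=\tau\wedge\inf\{t:I(t)>U\}$. Then $P_x(T<\tau)\ge1-\varepsilon/2$, and
$$P_x(T<\tau,\ Y_T=y)\le t_1^{-1}g(y)1_{\mathcal B}(y).$$
Let $\mathsf A=\{T<\tau,\ \hat g(Y_T)\le N\}$. By Lemma 9,
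$$P_x(T<\tau,\ \hat g(Y_T)>N)\le Ct_1^{-1}r^2N^{1-\beta}\le Ck^2N^{1-\beta}.$$
Choose $N$ so that this is at most $\varepsilon/2$, and then choose $M$ large. ∎

## 6. Proof of Theorem 1

In setting (bdy) we apply Sections 4 and 5 to $G_n$. In setting (int) we apply them to $\mathbb Z^d$, which agrees with $G_n$ on $Q(x_n,3\varepsilon n)$ for small $\varepsilon$ and large $n$. In the latter case no null set depends on the domain.

Let $H_{\mathcal B}$ be the entrance time of $\mathcal B$. We claim that
$$n^{-2}H_{\mathcal B}\to0\ \text{ in }P_{x_n}\text{-probability}\quad\Longrightarrow\quad X^n\text{ converges to }\mathbf P_x. \tag{15}$$

Fix a small $\varepsilon>0$. By (G2), the walk stays within distance $\ell_n$ of $x_n$ up to time $H_{\mathcal B}$. From there, apply Lemma 10 with $r=\varepsilon n$. The additional time has mean at most $C\varepsilon^2n^2$ by Lemma 9. Using Markov's inequality, we obtain for large $n$ a stopping time $T_n$ and an event $\mathsf A_n\in\mathcal F_{T_n}$ such that:

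- $P_{x_n}(\mathsf A_n)\ge1-C\varepsilon$;
- on $\mathsf A_n$, $T_n\le\varepsilon n^2$ and the walk stays in $Q(x_n,2\varepsilon n)$ up to time $T_n$;
- the conditional laws $\nu_n$ of $Y_{T_n}$ given $\mathsf A_n$ are spread out.

Let $Z^n_t=n^{-1}Y_{T_n+n^2t}$. By Proposition 4, every subsequence has a further subsequence on which $Z^n$, conditioned on $\mathsf A_n$, converges to some $\mathbf P_\nu$. Here $\nu$ is carried by $D\cap Q(x,2\varepsilon)$. On $\mathsf A_n$, for $t_0\ge1$,
$$\sup_{t\le t_0}|X_t^n-Z_t^n|\le4\varepsilon+\sup_{s,t\le t_0,\ |s-t|\le\varepsilon}|Z^n_s-Z^n_t| .$$
As $\varepsilon\to0$, any such laws $\mathbf P_\nu$ converge to $\mathbf P_x$, by weak continuity in the starting point. So the right side tends to zero in probability as $n\to\infty$ and then $\varepsilon\to0$. This proves (15).

Under (E), $H_{\mathcal B}=0$, which gives (b).

Under (I), (G2) gives $H_{\mathcal B}\le\tau(x_n,\ell_n)$, so (2) implies convergence. Conversely, convergence implies (2), because the limit process is at $x$ with probability zero at each time $t>0$.

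For the last assertion of (a), let $b(z)$ be the largest $t$ such that $z\notin\mathcal B$ is joined to $\mathcal B$ by edges of conductance at least $t$. Such a path can be chosen with at most $\#\mathcal H(z)$ edges. The Green function from $z$, killed on $\mathcal B$, is maximal at $z$, where it equals the effective resistance. Hence
$$E_zH_{\mathcal B}\le\#\mathcal H(z)\,R_{\rm eff}(z,\mathcal B)\le(\#\mathcal H(z))^2/b(z). \tag{16}$$
An open path from $x_n$ that leaves $Q(x_n,\ell_n)$ must meet $\mathcal B$. The stated condition therefore gives $E_{x_n}H_{\mathcal B}\le\ell_n^2n^{2-\varepsilon}$, and (15) applies. ∎

## 7. Proof of Theorem 2

Since $G_n=G$, Proposition 6 holds for all $m$. Let $\rho_\infty(z)$ be the least $m$ such that $z$ is $m'$-regular for all $m'\ge m$. Uniformly in $z$,
$$\mathbb P(\rho_\infty(z)>m)\le Ce^{-cm^\delta}. \tag{17}$$
By properties (a) and (b) of regularity, for $m\ge\rho_\infty(z)$ the $m$-large vertices of $Q(z,2\Lambda m)$ lie in a single strong cluster, which does not depend on $m$. So there is a unique infinite strong cluster $\mathcal B_\infty$.

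By property (c), the hole of $z$ relative to $\mathcal B_\infty$ has fewer than $\rho_\infty(z)$ vertices. Hence every infinite open cluster contains $\mathcal B_\infty$, and $\mathcal C_G$ is unique. The walk from $x_0\in\mathcal C_G$ enters $\mathcal B_\infty\subset\mathcal B$ in finite time, so (15) proves part (a).

For part (b) we may assume $x_0\in\mathcal B_\infty$. Let $\pi_G(v)\le\pi(v)$ be the sum of the conductances of the edges of $G$ at $v$, and let $\Theta(t)=\int_0^t\pi_G(Y_u)\,du$. The constant speed walk is $Y\circ\Theta^{-1}$, and it is a Poisson time change of the jump chain. It therefore suffices to prove that for each $t>0$,
$$n^{-2}\Theta(n^2t)\to\bar\pi t\quad\text{in }P_{x_0}\text{-probability}. \tag{18}$$

**Step 1: truncated clocks.** Define $\Theta_N$ and $\bar\pi_N$ using $\pi_G\wedge N$ and $\pi\wedge N$. For integers $S,l$, consider the whole-space stationary field
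$$\Psi(v)=1_{\mathcal C}(v)\Big(\tilde E_v\Big|\frac1S\int_0^S(\pi(Y_u)\wedge N)\,du-\bar\pi_N\Big|+N\tilde P_v(\tau(v,l)\le S)\Big).$$
The environment seen from the whole-space walk is stationary and ergodic under $\mathbb P(\cdot\mid0\in\mathcal C)$; see [DFGW] and [ABDH, Section 6.2]. Hence $\mathbb E\Psi(0)\to0$ as $l\to\infty$ and then $S\to\infty$.

Start the walk on $G$ from a spread-out law. By reversibility, its law at every time gives each vertex mass at most $Mn^{-d}$. From a vertex of depth greater than $l+a+2$, it can be coupled with the whole-space walk until it has moved distance $l$. The remaining vertices of $G\cap Q(0,Rn)$ number $o(n^d)$. Therefore, uniformly in $j$,
$$E_{\nu_n}\Big|\frac{\Theta_N(jS+S)-\Theta_N(jS)}S-\bar\pi_N\Big|\le NP_{\nu_n}(|Y_{jS}|>Rn)+Mn^{-d}\sum_{|v|\le Rn}\Psi(v)+o(1).$$
Sum over $j\le n^2t/S$, and use (4) and the tightness in Proposition 4. This gives $n^{-2}\Theta_N(n^2t)\to\bar\pi_Nt$ in $P_{\nu_n}$-probability.

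On the event $\mathsf A_n$ of Section 6, shifting the path by $T_n$ changes $n^{-2}\Theta_N(n^2t)$ by at most $N\varepsilon$. So the same limit holds under $P_{x_0}$. Letting $N\to\infty$ proves (18) when $\bar\pi=\infty$. Assume from now on that $\bar\pi<\infty$.

**Step 2: a mean value inequality.** Let $r$ be large, and use the backbone $\mathcal B$ with $n=\lceil2r/r_0\rceil$. Let $h\ge0$ vanish off $\mathcal C_G$ and be harmonic on $G\cap Q(x_0,r)$. Put $S_h=\sum_{\mathcal B\cap Q(x_0,r)}h$. We claim that
$$h(x_0)\le Cr^{-d}S_h. \tag{19}$$
Suppose $y\in\mathcal B$, $r'\ge\sqrt r/4$ and $Q(y,2r')\subset Q(x_0,r)$. Apply optional stopping at the time given by Lemma 10 for $(y,r')$ with $\varepsilon=4^{-d}$. With the maximum principle in the holes, this gives
$$h(y)\le Mr'^{-d}S_h+4^{-d}\max_{\mathcal B\cap Q(y,2r')}h .$$
Iterate from $x_0$ with $r'=2^{-j-2}r$ for $0\le j<J$, where $J$ is least with $2^J\ge\sqrt r$. The first terms sum to at most $Cr^{-d}S_h$. The remainder is at most $4^{-dJ}S_h\le r^{-d}S_h$. This proves (19).

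**Step 3: removing the truncation.** Apply (19) to
$$h(y)=E_y\big[\Theta(\tau(x_0,2r))-\Theta(\tau(x_0,r))\big],\qquad y\in\mathcal C_G.$$
By symmetry of the Green function, Lemma 9 and (4),
$$S_h\le\sum_{v\in\mathcal C_G\cap Q(x_0,2r)}\pi(v)\,E_vI(\tau(x_0,2r))\le Cr^{d+2}.$$
So $h(x_0)\le Cr^2$ for all large $r$. Summing over dyadic radii gives $E_{x_0}\Theta(\tau(x_0,r))\le Cr^2+O(1)$. Consequently,
$$\limsup_nE_{x_0}\big[n^{-2}\Theta(T_n);\ \mathsf A_n\big]\le C\varepsilon^2 .$$
After $T_n$, on $\mathsf A_n$, the walk starts from a spread-out law. Its contribution to $n^{-2}(\Theta-\Theta_N)(n^2t)$ from time spent in $Q(0,Rn)$ has mean at most
$$tMn^{-d}\sum_{v\in\mathcal C\cap Q(0,Rn)}(\pi(v)-N)_+ .$$
By (4), this vanishes as $n\to\infty$ and then $N\to\infty$. Finally let $R\to\infty$, using tightness, and then $\varepsilon\to0$. With Step 1, this proves (18). ∎

## 8. Proof of Theorem 3

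Let $F(t)=\mathbb P(0<\mu_e\le t)$. Put $j_0=1$ if $\mathbb P(\mu_e=0)>0$, and $j_0=2d$ otherwise. Then
$$cF(t/2d)^{j_0}\le\mathbb P(0<\pi(0)\le t)\le CF(t)^{j_0}.$$
So (3) is equivalent to
$$\int_{\mathbb R^d}F(|x|^{-2})^{j_0}\,dx<\infty. \tag{20}$$

**Sufficiency.** Define holes and $b(x)$ relative to $\mathcal B_\infty$, and put $N_x=\#\mathcal H(x)$. By (15) and (16), it suffices to show that for each $\varepsilon>0$, almost surely only finitely many $x\in\mathcal C_G\setminus\mathcal B_\infty$ satisfy
$$b(x)\le\frac{N_x^2}{\varepsilon|x|^2}. \tag{21}$$
We may assume that weak edges have positive probability, since otherwise $\mathcal C_G=\mathcal B_\infty$. By (17), we may restrict to $x$ with $N_x\le|x|^{1/4}$.

Condition on which edges are closed, weak and strong. This determines $\mathcal C_G$ and the holes, and leaves the conductances of the weak edges i.i.d. Suppose $b(x)\le t<\kappa$, and let $U$ be the set reachable from $x$ by edges of conductance greater than $t$. Then $U\subset\mathcal H(x)$, and every open edge of $G$ leaving $U$ has conductance at most $t$. If there must be at least $j\le2d$ such edges, a union bound gives
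$$\mathbb P(b(x)\le t\mid\text{edge types})\le CN_x^{2d}F(t)^j. \tag{22}$$
For $t\ge\kappa$ this bound is trivial.

We can always take $j=1$. If all edges are open, we can take $j=2d-k(x)$, where $k(x)$ counts the $i\le d_1$ with $x_i<|x|^{1/4}$. Indeed, at least that many coordinate rays from $x$ leave $U$ inside $G$.

Consider first the vertices for which we can take $j=j_0$. By (17), (22), and scaling in (20), the probabilities of (21) sum to at most
$$C\sum_{N\ge1}e^{-cN^\delta}N^{2d}\sum_{x\ne0}F\Big(\frac{N^2}{\varepsilon|x|^2}\Big)^{j_0}\le C_\varepsilon\sum_{N\ge1}e^{-cN^\delta}N^{3d}<\infty .$$

It remains to treat $j_0=2d$ and $k(x)=k\ge1$. By monotonicity, (20) implies $F(t)\le Ct^{1/4}$. So (21) has probability at most $C_\varepsilon|x|^{-d+k/2}$. The shell $R\le|x|<2R$ contains at most $CR^{d-3k/4}$ such vertices, and so contributes at most $C_\varepsilon R^{-k/4}$. This is summable over dyadic $R$. Borel–Cantelli completes the proof of sufficiency.

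**Necessity.** Suppose (20) fails. We claim that almost surely infinitely many $x\in\mathcal C_G$ have $\pi(x)\le|x|^{-2}$.

If all edges are open, then $\mathcal C_G=G$, and the variables $\pi(x)$ are independent on the even sublattice. The second Borel–Cantelli lemma gives the claim.

Otherwise, by finite energy, $0$ is with positive probability a vertex of $\mathcal C$ with exactly one open edge. By (4), each large dyadic shell of radius $R$ contains at least $cR^d$ such vertices $x$ with $\min_ix_i\ge|x|/2$. Each of them starts a self-avoiding open path in $G$ with at least $|x|/2$ vertices. By (17), all but finitely many of them lie in $\mathcal C_G$. Given the set of open edges, their values $\pi(x)$ are i.i.d., with distribution function $F/\mathbb P(\mu_e>0)$. The second Borel–Cantelli lemma again gives the claim.

Choose such vertices $x^{(i)}$ with $n_i=|x^{(i)}|$ strictly increasing and $x^{(i)}/n_i$ convergent. By (17), we can extend $x_{n_i}=x^{(i)}$ to a sequence $x_n\in\mathcal C_G$ for which $x_n/n$ converges. From $x_{n_i}$, the walk does not move before time $n_i^2$ with probability at least $e^{-1}$. So (2) fails, and by Theorem 1 so does convergence. ∎
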